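\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Core}{\mathcal{C}}
\newcommand{\Shell}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Optimized ensemble Monte Carlo for Lennard-Jones fluids at a cost independent of system size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optimized ensembles speed up the calculation of a potential of mean force by reweighting the distance between two tagged particles. We show that with uniformly chosen moves every choice of weights leaves a cost proportional to the particle number $N$, and we remove this factor. Solvent particles are displaced, inserted and deleted at a rate that decays as a power of their distance from the pair, which keeps the sampling exact. For Lennard-Jones fluids in two and three dimensions, with an untruncated tail and an arbitrarily small hard core, we prove that the number of moves per round trip is then bounded independently of $N$ at every temperature and activity. The same holds for the number of moves needed to reach a given statistical error, provided that the bare solvent relaxes in a bounded number of sweeps. The speedup has the optimal order $N$, uniformly in the weights and in the heights of the barriers.
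\end{abstract}

\maketitle

The shells that form around a particle in a dense liquid are separated by free energy barriers, and a Monte Carlo simulation that has to carry a second particle across them converges slowly. Umbrella sampling and flat-histogram methods \cite{Flat} counter this by reweighting a reaction coordinate, and the feedback algorithm of Ref.~\cite{THT} tunes the weights for fast round trips along it. Trebst, Gull and Troyer \cite{TGT} used this algorithm for the distance between two tagged particles in a Lennard-Jones (LJ) fluid. They obtained the potential of mean force (PMF) with a speedup of $50$--$100\%$ over a flat histogram. Later work refined the weights by aiming at the statistical error itself \cite{Weights}. These methods decide where along the coordinate the simulation spends its time, but not which particles it moves.

Moving the particles near a solute more often is the idea of preferential sampling, due to Owicki and Scheraga \cite{OS}. Its benefit has been assessed empirically; a recent version gains about $13\%$ in a hydration free energy calculation \cite{Fass}. The rigorous results known to us concern other settings. Nonuniform Gibbs scans have been optimized with Dobrushin influence bounds and for Gaussian targets \cite{Scans}, and discrete spin systems admit local samplers of volume-independent cost \cite{Local}. For continuum fluids with repulsive, exponentially decaying potentials, a spectral gap was recently shown to imply spatial mixing \cite{Gobel}. These results draw on weak dependence or fast mixing of the whole system, whereas weights are needed precisely when a part of it is slow.

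In this paper we prove that a suitable spatial distribution of the moves improves on every choice of weights by a factor of order $N$, however slow the pair and its shells may be. We work in $d=2$ or $3$ dimensions, in a periodic box of integer side $L$ with minimum-image distance $|\cdot|$. In LJ units the pair energy divided by the temperature $1/\beta$ is
\begin{equation}
\phi(x)=4\beta\left(|x|^{-12}-|x|^{-6}\right)\quad\text{for } |x|\ge a ,
\end{equation}
and $\phi=\infty$ for $|x|<a$. The hard core $a\in(0,1)$ is our only change to the potential and may be arbitrarily small. For $a=1/2$ it removes pairs whose Boltzmann factor is below $e^{-16128\beta}$. All results are analytical.

{\em Cost of an ensemble --}
Let $\nu$ be the sampled distribution, and write $\nu(h)$ for averages. It includes positive weights $w(R)$, constant on bins, for the pair distance $R\in[R_{\min},R_{\max}]$. Moves obey detailed balance and are attempted in continuous time at mean total rate $\Gamma$. The Dirichlet form $\E(h)$ is half the mean rate at which squared jumps of an observable $h$ accumulate.

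Fix two bins $A$ and $B$, and let $j$ be the rate of round trips between them. With $g$ the radial distribution function, the linearized error of the histogram estimate of $\ln g(B)-\ln g(A)$ is the time average of $f=1_B/\nu(B)-1_A/\nu(A)$. Its variance after a long time $t$ is $s^2/t$. Both quantities obey standard variational principles \cite{Cap,KV},
\begin{equation}
j=\inf_{h|_A=0,\;h|_B=1}\E(h),\qquad
s^2=2\sup_h\frac{\nu(fh)^2}{\E(h)} ,
\label{var}
\end{equation}
which require no diffusion approximation for $R$. A round trip costs $M=\Gamma/j$ moves, and $n$ moves give the variance $K/n$ with $K=\Gamma s^2$.

Consider first the algorithm of Ref.~\cite{TGT}, with or without the hard core. It picks one of $N$ particles at random and proposes a displacement uniform in $[-\delta,\delta]^d$. Let $h$ rise linearly from $0$ to $1$ across the gap of width $\Delta R$ between the bins. Only a fraction $2/N$ of the moves can change $h$, so $\E(h)\le \Gamma d\delta^2/(3N\Delta R^2)$, while $\nu(fh)=1$. Hence, for all weights,
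\begin{equation}
M\ge\frac{3N\Delta R^2}{d\delta^2},\qquad K\ge\frac{6N\Delta R^2}{d\delta^2}.
\label{lower}
\end{equation}
In discrete time $K$ is replaced by $K-\nu(f^2)$. This is at least $(1-2/N)K$, as one sees by taking $h=f$ and using $\E(f)\le4\Gamma\nu(f^2)/N$.

{\em Focused moves --}
We pin the first tagged particle at the origin, which does not change the distribution of $R$. The second is at $r$, and the solvent configuration $\eta$ is grand canonical with activity $z$. Thus $\nu\propto z^{|\eta|}e^{-H}$ with
\begin{equation}
H=\phi(r)-\ln w(|r|)+\sum_{y\in\eta}\psi(y,r)+\!\!\sum_{\{y,y'\}\subset\eta}\!\!\phi(y-y').
\end{equation}
Write $\la y\ra=1+|y|$. The coupling $\psi$ of the pair to the solvent may be any function that is bounded below and satisfies
\begin{equation}
|\psi(y,r)|\le\la y\ra^{-5}\quad\text{for }|y|\ge\ell/2-1 ,
\label{tail}
\end{equation}
where $\max(4,R_{\max})\le\ell\le L/4$. We take $\delta\sqrt d\le1$. The constants $c,C>0$ depend only on $d,z,\beta,a,\delta$, and in particular not on $L,\ell,w$ or $\psi$.

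Let $U(y)$ be the change of $H$ on inserting a particle at $y$, and $\nabla_yh=h(\eta+y)-h(\eta)$. The hard core bounds the number of particles in a unit cell. It also gives a constant $b$ with $U(y)\ge-b$ for $|y|\ge\ell/2-1$. Expanding in the particle number gives the identity
\begin{equation}
\nu\Big[\sum_{y\in\eta}F(y,\eta-y)\Big]=z\int\nu\big[e^{-U(y)}F(y,\eta)\big]dy .
\label{gnz}
\end{equation}

The moves are specified by a rate profile $m(y)>0$. The second tagged particle attempts displacements at rate $1$. Insertions are attempted with intensity $z\,m(y)dy$, and a solvent particle at $y$ attempts deletions and displacements, each at rate $m(y)$. A move is accepted with probability $\min(1,e^{-\Delta H})$, with an extra factor $\min(1,m(y')/m(y))$ for a solvent displacement $y\to y'$. By Eq.~(\ref{gnz}) detailed balance holds for every profile. The Dirichlet form $\E_m$ increases with $m$, and insertions and deletions contribute $\int m(y)E_y(h)dy$ to it, where
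\begin{equation}
E_y(h)=z\,\nu\big[\min(1,e^{-U(y)})(\nabla_yh)^2\big].
\end{equation}
For the uniform scheme $m=1$, a unit of time is a sweep. Our focused scheme uses
\begin{equation}
m(y)=\min\big\{1,\;(\ell/|y|)^{d+1}+(\ell/L)^d\big\}.
\label{profile}
\end{equation}
The attempt rates satisfy $zL^d\le\Gamma(1)\le CL^d$ and $\Gamma(m)\le C\ell^d$.

One property of the bare solvent enters. Let $\Omega_u$ be the ball of radius $u$ about the origin. Remove the tagged pair, freeze a solvent configuration in $\Omega_u$, and let $\mu$ be the Gibbs distribution of the solvent $\xi$ outside. Let $\tau$ be such that
\begin{equation}
\Var_\mu(h)\le\tau\,\mu\Big[\sum_{y\in\xi}\big(h(\xi)-h(\xi-y)\big)^2\Big]
\label{gap}
\end{equation}
for all $h$, all $u\in[\ell/2,\ell]$ and all frozen configurations. This is the relaxation time, in sweeps, of the solvent under insertions and deletions. It involves neither the tagged pair nor the weights. Constants $C_\tau$ may also depend on $\tau$.

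\medskip
\noindent{\bf Theorem.} {\em For all weights $w$, all couplings $\psi$ obeying Eq.~(\ref{tail}) and all bins $A,B$, the profile (\ref{profile}) satisfies
\begin{equation}
j(m)\ge e^{-C\ell^{d-1}}j(1).
\label{thmA}
\end{equation}
Moreover, with $\Delta=C_\tau\sqrt{(\ln\ell)/\ell}$,
\begin{equation}
1\le\frac{j(1)}{j(m)}\le1+\Delta,\qquad 1\le\frac{s^2(m)}{s^2(1)}\le1+\Delta .
\label{thmB}
\end{equation}}

\noindent
The focused scheme therefore makes almost the same progress per unit time with far fewer moves:
\begin{equation}
\frac{M(1)}{M(m)},\ \frac{K(1)}{K(m)}\;\ge\;\frac{\Gamma(1)}{(1+\Delta)\Gamma(m)}\;\ge\;\frac{c\,(L/\ell)^d}{1+\Delta}.
\label{speedup}
\end{equation}
For round trips, Eq.~(\ref{thmA}) gives a speedup of order $L^d$ at fixed $\ell$ with no assumption on the solvent. Since Eq.~(\ref{thmB}) is uniform in $w$, weights that optimize $j$ or $s^2$ for one scheme are optimal for the other up to the factor $1+\Delta$. The gain from focusing thus comes on top of the gain from any method of choosing weights. The next three sections prove the theorem.

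{\em Core and bath --}
Fix $u\in[\ell/2,\ell]$. We call $\zeta=(r,\eta\cap\Omega_u)$ the core and $\xi=\eta\setminus\Omega_u$ the bath, and denote by $\nu_\zeta$ the distribution of the bath given the core. Core moves are the tagged displacements and the solvent moves that take place entirely in $\Omega_u$. Their contribution $\Core_u$ to the Dirichlet form is the same in both schemes. Let $\Shell_u$ be the part of $\Core_u$ due to insertions and deletions with $u-1\le|y|\le u$.

If $F$ depends only on the core, then
\begin{equation}
\E_1(F)\le\Core_u(F)+e^b\Shell_u(F).
\label{cross}
\end{equation}
Indeed, the only other moves that change $F$ are displacements between some $y\in\Omega_u$ with $|y|\ge u-1$ and some $y'\notin\Omega_u$. They change $F$ by $\pm\nabla_yF$. By Eq.~(\ref{gnz}) they carry the weight $z\min(e^{-U(y)},e^{-U(y')})$, which is at most $ze^b\min(1,e^{-U(y)})$.

A core move $\zeta\to\zeta'$ is proposed at a rate $q(\zeta,d\zeta')$ and accepted with a probability $G(\xi)$. Let $x$ be the position of the inserted particle, or the initial position of the deleted or displaced one, with $x=0$ for a tagged move. The proposals with $x$ in a given unit cell have total rate at most $C$.

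The energy change is a core term $\Delta H_0$ plus $\sum_{y\in\xi}W(y)$. Either $W(y)=+\infty$, which is an overlap and requires $|y-x|\le2$, or $|W(y)|\le C\la y-x\ra^{-5}$. The finite terms sum to at most $C$ in absolute value. With $G_0=\min(1,e^{-\Delta H_0})$ we therefore have $G\le CG_0$ always, and $G\ge cG_0$ if there is no overlap.

Because $U\ge-b$, a bath region of volume $v$ has a conditional partition function of at most $\exp(ze^bv)$, so it is empty with probability at least $\exp(-ze^bv)$. Also, $\ln\min(1,e^{-t})$ has Lipschitz constant $1$. These two facts give
\begin{equation}
\nu_\zeta(G)\ge cG_0,\qquad|\nabla_yG|\le CG_0\la y-x\ra^{-5}.
\label{accept}
\end{equation}

Let $\mu^\circ$ be the Gibbs distribution of the bare solvent with $\Omega_{u+1}$ empty. The layer $\Omega_{u+1}\setminus\Omega_u$ is empty with $\nu_\zeta$-probability at least $e^{-C\ell^{d-1}}$. In that case a core particle at depth $k$ interacts with the bath by at most $C\la k\ra^{d-6}$, so the whole core does so by at most $C\ell^{d-1}$. Hence
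\begin{equation}
\nu_\zeta\ge e^{-C\ell^{d-1}}\mu^\circ\quad\text{for every }\zeta .
\label{minor}
\end{equation}

Given $h$, put $\tilde h(\zeta)=\mu^\circ[h(\zeta,\cdot)]$. No overlaps occur under $\mu^\circ$. Using Eq.~(\ref{minor}) and Jensen's inequality, and then $G\le CG_0$, we find
\begin{align}
\Core_u(h)&\ge c\,e^{-C\ell^{d-1}}\!\int\!\nu(d\zeta)\,q(\zeta,d\zeta')\,G_0\,[\tilde h(\zeta')-\tilde h(\zeta)]^2\nonumber\\
&\ge c\,e^{-C\ell^{d-1}}\Core_u(\tilde h).
\end{align}
With Eq.~(\ref{cross}) this gives $\E_m(h)\ge e^{-C\ell^{d-1}}\E_1(\tilde h)$. If $h$ equals $0$ on $A$ and $1$ on $B$, so does $\tilde h$. Equation~(\ref{thmA}) follows from Eq.~(\ref{var}).

{\em Response of the bath --}
The statistical error also depends on how the bath adjusts to the core. Fix $\zeta$ and define
\begin{equation}
E^\zeta_y(h)=z\,\nu_\zeta\big[e^{-U(y)}(\nabla_yh)^2\big],\qquad y\notin\Omega_u .
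\end{equation}

\noindent{\bf Lemma.} {\em If a bath observable $G$ obeys $|\nabla_yG|\le\la y-x\ra^{-5}$ for all $y$, then for every $h$
\begin{equation}
\Cov_\zeta(h,G)^2\le C_\tau\int_{y\notin\Omega_u}\la y-x\ra^{-d-1}E_y^\zeta(h)\,dy .
\label{lemma}
\end{equation}}

The proof combines the spectral gap with a bound on the spread of perturbations, a classical strategy \cite{Liggett} also used in Ref.~\cite{Gobel}. Let $P_t$ be the auxiliary bath dynamics in which particles die at rate $1$ and are born with intensity $ze^{-U(y)}$. It is reversible for $\nu_\zeta$, with Dirichlet form $\D(h)=\int E^\zeta_y(h)dy$. By Eq.~(\ref{gnz}), $\D$ has the form of the average on the right of Eq.~(\ref{gap}). By Eq.~(\ref{tail}), $\nu_\zeta$ differs from $\mu$ by a factor between $c$ and $C$. Its relaxation time is therefore at most $\tau'=C\tau$, and
\begin{equation}
\D(P_tG)\le e^{-2t/\tau'}\D(G)\le Ce^{-2t/\tau'} .
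\label{decay}
\end{equation}

Next we run two copies that initially differ by one particle, with maximally coupled births and deaths. Each discrepancy at $y$ creates new ones at $y'$ with intensity at most
\begin{equation}
ze^b\big(1-e^{-|\phi(y-y')|}\big)\le C\la y-y'\ra^{-6}.
\label{branch}
\end{equation}
A unit cell holds a bounded number of discrepancies. The set of cells that have ever held one is thus dominated by the following process. Arrows from cell $i$ to cell $k$ appear independently at rate $\lambda_0\la i-k\ra^{-6}$, with $\lambda_0\le C$, and a cell is reached if a time-ordered chain of arrows leads to it from cell $0$.

Let $p_t(k)$ be the probability that $k$ is reached by time $t$, and $I(t)=\sum_kp_t(k)$. With $\lambda\le C$ the total rate of arrows out of a cell, the expected number of chains of $n$ arrows is $(\lambda t)^n/n!$. Thus $I(t)\le e^{\lambda t}$, which is too weak. We improve it by the longest-edge argument of long-range percolation \cite{LRP}.

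A chain to $k\ne0$ has at least $n$ arrows or contains one of length at least $|k|/n$. Summing over the time and the two ends of that arrow, and using the independence of earlier and later arrows, gives
\begin{equation}
p_t(k)\le\frac{(\lambda t)^n}{n!}+\frac{\lambda_0n^6}{|k|^6}\int_0^tI(t')I(t-t')\,dt' .
\end{equation}
For $n=\lceil e^2\lambda t+6\ln\la k\ra\rceil$ the first term is at most $\la k\ra^{-6}$, and $n^6\le C(1+t)^6\la k\ra$. Hence $p_t(k)\le J(t)\la k\ra^{-5}$ with
\begin{equation}
J(t)=C(1+t)^6\Big[1+\int_0^tI(t')I(t-t')\,dt'\Big].
\end{equation}
Summing $\min(1,J\la k\ra^{-5})$ over $k$ gives $I\le CJ^{d/5}\le CJ^{3/5}$. A bound $I=O(e^{\theta t})$ therefore implies $J=O((1+t)^7e^{\theta t})$, and then $I=O(e^{4\theta t/5})$. Iterating from $\theta=\lambda$, we obtain $J(t)\le C_\theta e^{\theta t}$ for every $\theta>0$, uniformly in $L$.

The values of $G$ in the two copies differ by at most the sum of $\la y'-x\ra^{-5}$ over the discrepancies $y'$. The convolution of $\la\cdot\ra^{-5}$ with itself is at most $C\la\cdot\ra^{-5}$, so
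\begin{equation}
|\nabla_yP_tG|\le C_\theta\,e^{\theta t}\la y-x\ra^{-5}.
\end{equation}
As $d\le3$, this yields $\int\la y-x\ra^{d+2}E_y^\zeta(P_tG)dy\le C_\theta e^{2\theta t}$. We interpolate with Eq.~(\ref{decay}) by H\"older's inequality and choose $\theta=1/[2(d+1)\tau']$:
\begin{equation}
\int\la y-x\ra^{d+1}E_y^\zeta(P_tG)\,dy\le C_\tau e^{-t/[(d+2)\tau']}.
\end{equation}
Finally, $\Cov_\zeta(h,G)=\int_0^\infty\D(h,P_tG)dt$. Applying the Cauchy-Schwarz inequality to $\D(h,P_tG)$ with the weights $\la y-x\ra^{\mp(d+1)}$ and integrating over $t$ proves the lemma.

{\em Statistical error --}
Given $h$, let $h_u(\zeta)=\nu_\zeta[h(\zeta,\cdot)]$. We bound the gradients of this conditional average by gradients and covariances of $h$, in the manner of Lu and Yau \cite{LuYau}.

By detailed balance, the measure $\nu(d\zeta)q(\zeta,d\zeta')G(\xi)\nu_\zeta(d\xi)$ is symmetric in $\zeta$ and $\zeta'$. The bath distribution $\hat\nu=G\nu_\zeta/\nu_\zeta(G)$ of an accepted move is therefore the same for the reverse move. This gives the identity
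\begin{align}
h_u(\zeta')-h_u(\zeta)={}&\hat\nu\big[h(\zeta',\cdot)-h(\zeta,\cdot)\big]\nonumber\\
&+\chi(\zeta,\zeta')-\chi(\zeta',\zeta),
\end{align}
where $\chi(\zeta,\zeta')=\Cov_\zeta(h,G)/\nu_\zeta(G)$. We take the $L^2$ norm over accepted moves and apply Jensen's inequality to the first term:
\begin{align}
\sqrt{\Core_u(h_u)}&\le\sqrt{\Core_u(h)}+2\sqrt{X_u},\nonumber\\
\sqrt{\Shell_u(h_u)}&\le\sqrt{\Shell_u(h)}+2\sqrt{X_u},
\label{mink}
\end{align}
with
\begin{equation}
X_u=\frac12\int\nu(d\zeta)\,q(\zeta,d\zeta')\,\frac{\Cov_\zeta(h,G)^2}{\nu_\zeta(G)} .
\end{equation}
By Eqs.~(\ref{accept}) and (\ref{lemma}), the numerator carries a factor $G_0^2$, while the denominator is at least $cG_0$. Rarely accepted moves thus do no harm, and this is why the barriers drop out. The average of $E^\zeta_y$ over $\zeta$ is at most $e^bE_y$, so
\begin{equation}
X_u\le C_\tau\int_{|y|>u}E_y(h)\sum_i\la y-i\ra^{-d-1}\,dy ,
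\end{equation}
where $i$ runs over the cells that meet $\Omega_u$.

We now average over $u\in[\ell/2,\ell]$. For $|y|\le2\ell$ the sum is at most $C/\la|y|-u\ra$, whose average is at most $C(\ln\ell)/\ell$, and $m(y)\ge2^{-d-1}$. For $|y|>2\ell$ the sum is at most $C\ell^d|y|^{-d-1}\le Cm(y)/\ell$. The average of $\Shell_u(h)$ is at most $2\E_m(h)/\ell$. Hence there is a radius $u$ with
\begin{equation}
X_u+\Shell_u(h)\le C_\tau\frac{\ln\ell}{\ell}\,\E_m(h).
\end{equation}
Since $\Core_u(h)\le\E_m(h)$, Eqs.~(\ref{cross}) and (\ref{mink}) give
\begin{equation}
\E_1(h_u)\le(1+\Delta)\,\E_m(h).
\label{key}
\end{equation}

Conditional averaging preserves $\nu(fh)$ and the boundary values on $A$ and $B$. The upper bounds in Eq.~(\ref{thmB}) now follow from Eq.~(\ref{var}), and the lower bounds from $\E_m\le\E_1$. This completes the proof of the theorem. The argument applies to any centered observable $f$ of the pair and of the solvent in $\Omega_{\ell/2}$, and hence also to the mean squared error of the entire PMF.

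{\em Relaxation of the solvent --}
At fixed $\ell$ it suffices that the bulk fluid relaxes quickly. Let $\tau_0$ be the constant in Eq.~(\ref{gap}) for the Gibbs distribution $\mu_0$ of the bare solvent in the whole box, with nothing frozen. We claim that
\begin{equation}
\tau\le C_\ell(1+\tau_0),
\label{bulk}
\end{equation}
where $C_\ell$ depends on $\ell$ but not on $L$.

Let $h^\circ$ be $h$ evaluated after emptying $\Omega_{u+1}$. Under both $\mu$ and $\mu_0$, the configuration outside $\Omega_{u+1}$ has a density between $C_\ell^{-1}$ and $C_\ell$ relative to $\mu^\circ$. This is because the partition function inside, and the interaction with the frozen particles, are bounded as in the derivation of Eq.~(\ref{minor}). Writing $\D_\mu(h)$ for the average on the right of Eq.~(\ref{gap}), we get
\begin{align}
\Var_\mu(h^\circ)&\le C_\ell\Var_{\mu_0}(h^\circ)\le C_\ell\tau_0\D_{\mu_0}(h^\circ)\nonumber\\
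&\le C_\ell\tau_0\D_{\mu^\circ}(h)\le C_\ell\tau_0\D_\mu(h).
\end{align}
To pass from $h$ to $h^\circ$, delete the at most $C_\ell$ particles of the layer $\Omega_{u+1}\setminus\Omega_u$ in random order. By Eq.~(\ref{gnz}), each deletion increases the density relative to $\mu$ by at most a factor $1+ze^b|\Omega_{u+1}|$. Summing over the deletions gives $\mu[(h-h^\circ)^2]\le C_\ell\D_\mu(h)$, and Eq.~(\ref{bulk}) follows.

The usual coupling argument \cite{FFG} bounds $\tau$ outright in an explicit regime. Let $b_0$ bound the attractive energy of one particle in the bare solvent, and suppose that
\begin{equation}
\kappa=ze^{b_0}\int\big(1-e^{-|\phi(y)|}\big)dy<1 .
\end{equation}
Discrepancies die at rate $1$ and, as in Eq.~(\ref{branch}), multiply at rate at most $\kappa$. Hence $\Var_\mu(P_th)=O(e^{-2(1-\kappa)t})$ for every bounded $h$, and $\tau\le1/(1-\kappa)$. This covers low activities at any temperature, and all $z<1/|\Omega_a|$ at high temperature. For the cold, dense state points of Ref.~\cite{TGT}, a bounded $\tau_0$ is what one expects of a single fluid phase, but we do not prove it.

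{\em Particle-solvent model --}
The model of Ref.~\cite{TGT} has $\psi(y,r)=\epsilon[\phi(y)+\phi(y-r)]$, and $\epsilon=1$ is the pure fluid. Equation~(\ref{tail}) holds for $\ell\ge C(1+R_{\max}+\epsilon)$. The coupling strength therefore enters the speedup (\ref{speedup}) only through the core volume, however high the barriers it creates.

We can also bound the cost itself. Fix $\epsilon>0$, $w$, $R_{\min}>a$ and $u=\ell$, and let primed constants depend on these and on the bins, but not on $L$. Freeze the bath and allow only core moves. The number of core particles and the total attempt rate are bounded, and each particle is deleted at rate at least $c'$. In an empty core, each step of $r$ within its annulus is accepted with probability at least $c'$.

From any initial state, the distribution after unit time thus dominates $c'$ times the distribution with an empty core and uniform $r$. For a reversible process this Doeblin condition implies a spectral gap \cite{RR}, so
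\begin{equation}
\Core_\ell(h)\ge c'\,\nu[\Var(h|\xi)],\qquad\nu(A|\xi),\ \nu(B|\xi)\ge c'.
\label{doeblin}
\end{equation}
If $h$ is $0$ on $A$ and $1$ on $B$, then $\Var(h|\xi)\ge c'$, which gives $j(m)\ge c'$. If $F$ depends only on the core, Eq.~(\ref{minor}) gives $\nu[\Var(F|\xi)]\ge c'\Var(F)$, so that $\nu(fF)^2\le C'\E_1(F)$. Taking for $F$ the function $h_u$ of Eq.~(\ref{key}) yields $s^2(m)\le C'(1+\Delta)$. Together with Eq.~(\ref{bulk}) we conclude that
\begin{align}
M(m)&\le C'\quad\text{at every temperature and activity},\nonumber\\
K(m)&\le C'\quad\text{if $\tau_0$ is bounded in $L$}.
\end{align}
By Eq.~(\ref{lower}), both costs grow at least linearly with $N$ for the algorithm of Ref.~\cite{TGT}, whatever its weights.

A weaker error bound holds with no assumption on $\tau_0$. By Eq.~(\ref{doeblin}), the observable $f-\nu(f|\xi)$ has $s^2\le C'$. For a reversible process $s^2/t$ also bounds the variance at finite times. In an equilibrium run of $n=\Gamma(m)t$ moves, the rms time average of $f$ is therefore at most
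\begin{equation}
C'n^{-1/2}+\nu[\nu(f|\xi)^2]^{1/2}.
\end{equation}
The last term is the static influence on the PMF of the solvent beyond distance $\ell$.

{\em Limits of focusing --}
The order of the speedup is optimal. Any profile $m'$ that is constant on unit cells has $m'\le\Gamma(m')/z$, and so $\E_{m'}\le C\Gamma(m')\E_1$. Hence $K(m')\ge cL^{-d}K(1)$, and likewise for $M$. On the other hand, the floor $(\ell/L)^d$ in Eq.~(\ref{profile}) ensures $K(m)\le CK(1)$ for any solvent, so focusing never loses more than a constant factor.

Insertions and deletions matter as well. Consider any reversible scheme with the first particle pinned that only displaces single particles by at most $\delta\sqrt d$, as in canonical preferential sampling. The observable $h=\sum_{y\in\eta}\max(L/2-|y|,0)$ has $\E(h)\le\Gamma d\delta^2/2$. Moreover $\nu(fh)=\bar QL/2$. Here $\bar Q$ is the difference between the two bins of the mean solvent number in $\Omega_u$, averaged over $u\in[0,L/2]$. Equation~(\ref{var}) gives
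\begin{equation}
K\ge\frac{\bar Q^2L^2}{d\delta^2}
\end{equation}
for every rule of selecting particles. Unless $\bar Q$ vanishes for large $L$, such a scheme keeps a cost at least proportional to $N$ in two dimensions. A related long-range effect of particle conservation was derived from fluctuating hydrodynamics in Ref.~\cite{DJ}.

{\em Conclusions --}
Choosing which particles to move removes a factor of $N$ that no choice of radial weights can remove. The sampling stays exact, and the bound on the speedup is uniform in the weights and in the barriers. For round trips the result holds at all state points. For the statistical error it requires only that the bare solvent relaxes quickly, which we have proved in a restricted regime and which remains an assumption for the cold, dense liquid.

The gain is asymptotic in the size of the box, and our constants are not optimized. We claim none for the $144$ particles of Ref.~\cite{TGT}, where the sampled range of $R$ almost spans the box, nor for the initial equilibration of the solvent. In a pure fluid the factor $N$ can also be avoided by counting all pairs. The method is meant for distinct solutes and rarely visited distances, where weights are needed.

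\end{document}
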